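\documentclass{amsart}
\usepackage{amssymb,booktabs}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathcal A}
\newcommand\T{\mathcal T}
\newcommand\OK{\mathcal O_K}
\newcommand\e{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\zb{\bar\zeta}
\newcommand\n{\bar1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sums of distinct units in totally complex quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Problem~18 of Narkiewicz asks for the number fields in which every algebraic integer is a sum of distinct units. Quadratic and complex cubic fields were treated in the 1970s. In unit rank at least two, it was recently shown that the property holds whenever the units generate the ring of integers.

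We settle the remaining case, that of totally complex quartic fields: exactly $36$ of them have the property. This proves a conjecture of Hajdu and Ziegler, which was open for eight fields, and adds two fields to their list of candidates. The proof compares the spectrum of a unit with a cut-and-project set.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Jac}, Jacobson observed that every integer of $\Q(\sqrt2)$ and of $\Q(\sqrt5)$ is a sum of distinct units. A number field with this property is called \emph{distinct unit generated}, or \emph{DUG}. The characterization of such fields is Problem~18 in the book of Narkiewicz \cite[p.~539]{Nar}.

The answer depends on the unit rank. A field with finitely many units is not DUG. For rank at least two, Misawa, Sawa and \v Spiranec \cite[Proposition~2.16]{MSS} recently proved that a field is DUG if and only if its ring of integers is additively generated by units. In rank one this condition is no longer sufficient, and there are three signatures to consider. \'Sliwa \cite{Sli} showed that Jacobson's examples are the only quadratic ones, and Belcher \cite{Bel} settled the complex cubic fields. The totally complex quartic fields remained.

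Hajdu and Ziegler \cite{HZ} gave a finite list of candidates among these fields. They proved the property for some of them and, after a computer search, conjectured it for all. Dombek, Mas\'akov\'a and Ziegler \cite{DMZ} extended a covering method of Thuswaldner and Ziegler \cite{TZ} and confirmed the conjecture for all but eight fields. For those eight, they obtained representations in which each unit is used at most two or three times.

Throughout, $\zeta=e^{\pi\ii/3}$, so that $\zeta^2=\zeta-1$ and $\zb=1-\zeta$. We put
\begin{align*}
f_1&=Y^4-Y^3+3Y^2+1, & f_2&=Y^4-2Y^3+2Y^2+1,\\
f_3&=Y^4-Y^3+Y^2+Y+1, & f_4&=Y^4-Y^3+Y+1.
\end{align*}

\begin{theorem}\label{thm:ten}
The following ten fields are DUG:
\begin{enumerate}
\item[(i)] the four fields defined by $f_1,\dots,f_4$;
\item[(ii)] $\Q(\sqrt{7+4\ii})$, $\Q(\sqrt{8+11\zeta})$, $\Q(\sqrt{5+12\zeta})$ and $\Q(\sqrt{1+16\zeta})$;
\item[(iii)] $\Q(\zeta,\sqrt2)$ and $\Q(\zeta,\sqrt{13})$.
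\end{enumerate}
\end{theorem}

Items (i) and (ii) are the eight open cases, so the conjecture of Hajdu and Ziegler is true. (In \cite{DMZ}, the number $a+b\zeta$ is written as $(a+b)+b\zeta^2$. The field of $f_1$ is given there by a root $\theta$ of $Y^4-Y^3+2Y^2-Y+2$, and $f_1(\theta^2+1)=0$.)

The fields in (iii) are missing from the list of candidates, as it is reproduced in \cite[Table~1]{DMZ}. That list also contains $\Q(\sqrt{-1-\sqrt2})$ and $\Q(\sqrt{-(1+\sqrt5)/2})$, which have real embeddings. We therefore prove the completeness of our list independently of \cite{HZ}.

\begin{theorem}\label{thm:all}
A totally complex quartic field is DUG if and only if it is isomorphic to one of the following $36$ fields:
\begin{enumerate}
\item[(i)] the cyclotomic fields of conductor $5$, $8$ and $12$;
\item[(ii)] the fields defined by $Y^4-Y+1$, $Y^4+Y^2-Y+1$, $f_1$, $f_2$, $f_3$, $f_4$;
\item[(iii)] $\Q(\ii,\sqrt D)$ with $D\in\{5,\ 1+\ii,\ 1+2\ii,\ 1+4\ii,\ 7+4\ii\}$;
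\item[(iv)] $\Q(\zeta,\sqrt D)$ with $D\in\{2,5,6,13,21\}$, or with $D=a+b\zeta$, where $(a,b)$ is one of
\begin{gather*}
(1,1),\ (1,2),\ (1,3),\ (1,4),\ (1,8),\ (1,16),\ (3,1),\ (4,3),\ (4,7),\\
(4,11),\ (5,4),\ (5,12),\ (7,1),\ (7,5),\ (8,3),\ (8,11),\ (9,4).
\end{gather*}
\end{enumerate}
\end{theorem}

We use one earlier result on DUG fields: by \cite[Theorem~1]{DMZ}, the $26$ fields of Theorem~\ref{thm:all} that do not appear in Theorem~\ref{thm:ten} are DUG.

Our approach comes from the work of Hejda and Pelantov\'a \cite{HP} on the \emph{spectrum} of a complex Pisot unit, that is, the set of values at this unit of polynomials with coefficients in a fixed alphabet. They bound by counting the size of an alphabet that gives a relatively dense spectrum. For certain cubic units, they use a finiteness property to identify the spectrum with a cut-and-project set, and they remark that such sets are relevant to quartic bases too. Their counting argument leaves finitely many candidates in our problem. We use their cut-and-project argument in the opposite direction: we show that the spectrum contains a cut-and-project set, and deduce finiteness of representations.

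In Section~\ref{s:prel} we fix the notation. Section~\ref{s:holes} gives a necessary condition and five bases that violate it. Section~\ref{s:cnp} gives a sufficient condition, which we verify for complex digits in Section~\ref{s:complex} and for real digits in Section~\ref{s:real}. Theorem~\ref{thm:all} is proved in Section~\ref{s:all}, and Section~\ref{s:end} contains comments and questions. All finite verifications are written out, and decimal values are rounded.

\section{Preliminaries}\label{s:prel}

\subsection{Units as a numeration system}
Let $K\subset\C$ be a totally complex quartic field with ring of integers $\OK$, and let $\e$ be a unit with $|\e|>1$. Let $\mu\subset K$ be the group of $w$-th roots of unity, where $w\in\{2,4,6\}$, and put $\Lambda=\Z[\mu]$. The sums of distinct elements of $\mu$ form the alphabet
\[
\A=\{a\in\Lambda:|a|\le M\},\qquad M=1,\ \sqrt2,\ 2\quad\text{for } w=2,\ 4,\ 6.
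\]
It has $3$, $9$ and $19$ elements, respectively. We define
\[
X=\Bigl\{\sum_{j=0}^n a_j\e^j:n\ge0,\ a_j\in\A\Bigr\},\quad
\T=\Bigl\{\sum_{j\ge1}a_j\e^{-j}:a_j\in\A\Bigr\},\quad
\rho=\frac M{|\e|-1}.
\]
The spectrum $X$ satisfies $X=\A+\e X$ and $\mu X=X$. The set $\T$ is compact and lies in the closed disc $B(0,\rho)$.

Every element of $\bigcup_n\e^{-n}X$ is a sum of distinct units. If $\mu$ and $\e$ generate the unit group, then every sum of distinct units is of this form.

\subsection{Cut-and-project sets}
Let $z\mapsto z'$ be an embedding of $K$ other than the identity and complex conjugation. Then $|\e'|=1/|\e|$, and $|a'|=|a|$ for $a\in\Lambda$. The pairs $(z,z')$ with $z\in\OK$ form a lattice in $\C^2$. Hence the \emph{cut-and-project set}
\[
\Sigma(r)=\{z\in\OK:|z'|\le r\}
\]
has finitely many points in each bounded set. We have $\e\Sigma(r)=\Sigma(r/|\e|)$, and summing a geometric series gives
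\begin{equation}\label{eq:upper}
X\subseteq\Sigma(|\e|\rho).
\end{equation}

\section{Holes in the spectrum}\label{s:holes}

The last assertion below is obtained as in the proof of \cite[Theorem~1.1]{HP}.

\begin{proposition}\label{p:nec}
Suppose that $K$ is DUG and that $\mu$ and $\e$ generate its unit group. Then $\OK=\Lambda[\e]$, $X+\T=\C$, and $|\e|^2\le\#\A$.
\end{proposition}

\begin{proof}
We have $\OK=\bigcup_n\e^{-n}X$. This gives the first assertion and the inclusion $\OK\subseteq X+\T$. The ring $\OK$ is dense in $\C$, and $X+\T$ is closed by \eqref{eq:upper}. Thus $X+\T=\C$.

Let $n(r)=\#(X\cap B(0,\rho+r))$. The discs of radius $\rho$ around these points cover $B(0,r)$, so $n(r)\ge r^2/\rho^2$. If $a\in\A$ and $|a+\e y|\le\rho+|\e|r$, then $|y|\le\rho+r$. Hence $n(|\e|r)\le\#\A\cdot n(r)$. It follows that $|\e|^{2k}\le\rho^2n(1)(\#\A)^k$ for all $k\ge0$.
\end{proof}

An \emph{orbit} of $z\in\C$ is a sequence $(z_n)_{n\in\Z}$ in $\T$ such that $z_{n+1}\in\e z_n-\A$ for all $n$, and $z_n=\e^nz$ for all sufficiently negative $n$. Every $z\in X+\T$ has an orbit: write $z=\sum_j a_j\e^{-j}$ and take $z_n=\sum_{j\ge1}a_{n+j}\e^{-j}$. We now exhibit points without an orbit.

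\begin{lemma}\label{l:hole1}
Let $\e$ be a root of $Y^2-tY+u$. Then $X+\T\ne\C$ in the following cases:
\[
w=6,\ (t,u)=(4,-\zeta)\text{ or }(3+\zeta,-1);\qquad
w=4,\ (t,u)=(3+\ii,1)\text{ or }(2+\ii,-\ii).
\]
\end{lemma}

\begin{proof}
Take $z=(1+\zeta)/3$ if $w=6$ and $z=(1+\ii)/2$ if $w=4$. The relevant values are:
\[
\begin{array}{cccc}\toprule
(t,u)&\e&\rho&\e z\\\midrule
(4,-\zeta)&4.1310+0.2032\ii&0.638&2.007+1.294\ii\\
(3+\zeta,-1)&3.7545+0.8111\ii&0.704&1.643+1.489\ii\\
(3+\ii,1)&2.6838+1.1336\ii&0.739&0.775+1.909\ii\\
(2+\ii,-\ii)&2.2012+1.3325\ii&0.899&0.434+1.767\ii\\\bottomrule
\end{array}
\]
Suppose that $(z_n)$ is an orbit of $z$. Since $|z_n|\le\rho$, we have $z_n=\e^nz$ as long as $|\e^nz|<1-\rho$.

In the first three cases this holds up to $n=-1$. The elements of $z-\A$ of modulus at most $\rho$ lie in $\mu z$, so after a rotation we may assume that $z_0=z$. In the first and third cases, the distance from $\e z$ to $\A$ is $0.663$ and $0.936$, respectively. It exceeds $\rho$, so $z_1$ does not exist. In the second case, $z_1$ is $0.143+0.623\ii$ or $0.643-0.243\ii$. Then $\e z_1$ is $0.032+2.456\ii$ or $2.611-0.390\ii$, and both points are at distance $0.725>\rho$ from $\A$.

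In the fourth case $z_{-3}=\e^{-3}z$. The bound $|z_n|<0.9$ gives successively
\begin{align*}
z_{-2}&\in\{0.102-0.032\ii,\ -0.898-0.032\ii\},\\
z_{-1}&\in\{0.267+0.066\ii,\ -0.733+0.066\ii\},\\
z_0&\in\mu z\cup\{-0.701+0.168\ii\},\\
z_1&\in\mu\cdot(0.434+0.767\ii).
\end{align*}
Finally, $\e z_1\in\mu\cdot(-0.066+2.267\ii)$ is at distance more than $1$ from $\A$.
\end{proof}

\begin{lemma}\label{l:hole2}
Let $w=2$ and let $\e\approx1.0107+1.2929\ii$ be a root of $Y^4-Y^3+Y^2+2Y+1$. Then $X+\T\neq\C$.
\end{lemma}

\begin{proof}
We have $\e^2=\tau\e-\beta$ with $\tau\approx2.02133$ and $\beta\approx2.69312$. Suppose that $(z_n)$ is an orbit of $z=0.465-0.16\,\bar\e$, and put $g_n=\Im z_n/\Im\e$. The digits are real, so
\[
g_{n+1}\in\tau g_n-\beta g_{n-1}+\{-1,0,1\},\qquad
|g_n|\le\sum_{j\ge1}\frac{|\Im\e^{-j}|}{\Im\e}<0.9.
\]
Indeed, the first twelve terms of the series add up to less than $0.893$, and the rest is at most $\rho|\e|^{-12}/\Im\e<0.004$.

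The numbers $\Im(\e^nz)/\Im\e$ equal $0.465$, $0.16$, $-0.053$, $-0.099$ for $n=1,0,-1,-2$. For $n\le-3$ their modulus is at most $|\e^{-3}z|/\Im\e<0.07$. Hence $g_n$ coincides with these numbers for $n<0$. The table lists all maximal continuations that stay in $(-0.9,0.9)$. The last column is the value of $\tau g_n-\beta g_{n-1}$ at the last term.
\[
\begin{array}{rrrrrrr}\toprule
g_0&g_1&g_2&g_3&g_4&g_5&\text{next}\\\midrule
0.160&0.465&0.509&0.777&0.199&-0.689&-1.93\\
0.160&0.465&0.509&0.777&-0.801&&-3.71\\
0.160&0.465&0.509&-0.223&-0.822&-0.061&2.09\\
0.160&0.465&-0.491&&&&-2.24\\
0.160&-0.535&-0.512&0.405&&&2.20\\
0.160&-0.535&-0.512&-0.595&0.178&&1.96\\
0.160&-0.535&-0.512&-0.595&-0.822&-0.061&2.09\\
-0.840&-0.556&0.138&0.777&0.199&-0.689&-1.93\\\bottomrule
\end{array}
\]
Each of these values exceeds $1.9$ in modulus, so $z$ has no orbit.
\end{proof}

\section{Cut-and-project sets inside the spectrum}\label{s:cnp}

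If $X$ contains $\Sigma(r)$ for some $r>0$, then $K$ is DUG. Indeed, every $z\in\OK$ satisfies $\e^nz\in\Sigma(r)$ for large $n$. To obtain such an inclusion, we study the addition of $1$ and allow arbitrary digits in one or two places after the fractional point. Put
\[
N=\Lambda\e^{-1}\quad\text{if }w=4,6,\qquad N=\Z\e^{-1}+\Z\e^{-2}\quad\text{if }w=2,
\]
and let $F=\{\nu\in N:|\nu'|\le|\e|\rho\}$.

The set $F$ plays the role of the critical points in \cite{DMZ}. The hypothesis used there is a covering $\e P\subseteq P+\A$ by a neighbourhood $P$ of zero. We replace it by a condition on carries.

\begin{theorem}\label{thm:cnp}
Suppose that $\OK=\Lambda[\e]$ and
\begin{equation}\label{eq:carry}
X+1\subseteq X+N.
\end{equation}
Then $\OK=X+N$. Moreover, there is $\delta>0$ such that $\nu\in F$ whenever $x\in X$, $\nu\in N$ and $x+\nu\in\Sigma(\delta)$. In particular, if $F\subseteq\A\e^{-1}+\A\e^{-2}$, then $\e^2\Sigma(\delta)\subseteq X$ and $K$ is DUG.
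\end{theorem}

\begin{proof}
The set $V=X+N$ contains $0$ and satisfies $\mu V=V$ and $V+1\subseteq V$. It is therefore invariant under translation by $\Lambda+N$. For $w=4,6$ we have $\Lambda+N=\OK$. For $w=2$ we have $\OK=\Z\e+\Z+N$ and
\[
\Z\e\subseteq\e V\subseteq X+\Z+N=V.
\]
In both cases $V=\OK$.

The set $N'$ is a lattice in $\C$; for $w=2$ this holds because $\e'$ is not real. Choose $\delta$ so that no $\nu\in N$ satisfies $|\e|\rho<|\nu'|\le|\e|\rho+\delta$. The second assertion follows from \eqref{eq:upper}. Thus $\Sigma(\delta)\subseteq X+F$, which gives the last one.
\end{proof}

\section{Carries with complex digits}\label{s:complex}

In this section $w\in\{4,6\}$ and $\e^2-t\e+u=0$ with $t\in\Lambda$ and $u\in\mu$. For $z\in\OK$ we define the set of \emph{carries}
\[
C(z)=\{c\in\Lambda:z-uc\e^{-1}\in X\}.
\]
Clearly $0\in C(x)$ for $x\in X$, and $C(\xi z)=\xi C(z)$ for $\xi\in\mu$. Condition \eqref{eq:carry} says that $C(x+1)\ne\emptyset$ for all $x\in X$. Since $u\e^{-1}=t-\e$, we have
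\[
e+\e y-uc\e^{-1}=(e-tc+ud)+\e(y+c-ud\e^{-1}).
\]
For $e,c\in\Lambda$ and $y\in X$, this gives the rule
\begin{equation}\label{eq:rule}
d\in C(y+c)\ \text{ and }\ e-tc+ud\in\A\quad\Longrightarrow\quad c\in C(e+\e y).
\end{equation}
We call $e-tc+ud$ the \emph{new digit}.

\begin{proposition}\label{p:complex}
Condition \eqref{eq:carry} holds for $w=6$ and
\[
(t,u)=(2,-1),\ (3,-1),\ (3+2\zeta,\zeta),\ (3+2\zeta,1),\ (3+\zeta,-\zeta),
\]
and for $w=4$ and $(t,u)=(2+\ii,-1)$.
\end{proposition}

\begin{proof}
For $y\in X$ write $C_e=C(e+\e y)$. We must show that $C_e\neq\emptyset$ for $e\in(\A+1)\setminus\A$. For $w=6$, these values of $e$ are
\[
3,\quad 2+\zeta,\quad 1+2\zeta,\quad 2+\zb=\zb(1+2\zeta),\quad 1+2\zb=\zb(2+\zeta).
\]
For $w=4$ they are $2$, $2+\ii$ and $2-\ii=-\ii(1+2\ii)$. By rotation, it is enough to treat $e=3,2+\zeta,1+2\zeta$ and $e=2,2+\ii,1+2\ii$, respectively.

In each case we prove a claim for all $y\in X$ by induction on the number of digits of $y$. Write $y=b+\e\tilde y$ with $b\in\A$. If $b+c\in\A$, then $0\in C(y+c)$. Otherwise we apply the claim for a rotation of $\tilde y$ to $y+c=(b+c)+\e\tilde y$. We only use $c\in\A$, so the case $y=0$ needs no hypothesis.

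\smallskip
\emph{Case 1: $t=2$ or $3$, and $u=-1$.} We claim that $C_3$, $C_{2+\zeta}$ and $C_{1+2\zeta}$ meet $\mu$. Take $c=1,1,\zeta$, respectively. Then $e-tc\in\mu\cup\{0\}$, and by induction we can choose $d\in\mu\cup\{0\}$. The new digit has modulus at most $2$.

\smallskip
\emph{Case 2: $(t,u)=(3+2\zeta,\zeta)$.} We claim that $C_3$, $C_{2+\zeta}$ and $C_{1+2\zeta}$ contain $1$. By induction, $C(y+1)$ meets $\{0,1,\zb\}$. For $c=1$ the new digit lies in
\[
\{-2\zeta,\,-1-\zeta,\,-2\}+\{0,\zeta,1\}\subseteq\A.
\]

\smallskip
\emph{Case 3: $(t,u)=(3+2\zeta,1)$.} We claim that $C_{2+\zeta}$ and $C_{1+2\zeta}$ contain $1$, and that $C_3$ meets $\{1,\zb\}$. Again $C(y+1)$ meets $\{0,1,\zb\}$. The first part follows from $\{-1-\zeta,-2\}+\{0,1,\zb\}\subseteq\A$.

Let $e=3$. If $C(y+1)$ meets $\{0,1\}$, then $c=1$ gives the new digit $-2\zeta$ or $1-2\zeta$. Otherwise $b\in\{2,1+\zb,2\zb\}$, so $b+\zb\in\zb\{1+2\zeta,2+\zeta,3\}$. Then $C(y+\zb)$ meets $\{\zb,\zb^2\}$, and $c=\zb$ gives the new digit $1-2\zb$ or $-2\zb$.

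\smallskip
\emph{Case 4: $(t,u)=(3+\zeta,-\zeta)$.} We claim that $C_3$ and $C_{2+\zeta}$ contain $1$, and that $C_{1+2\zeta}$ meets $\{1,\zeta\}$. For $e=3$ and $e=2+\zeta$ we have $e-t\in\mu$, and we argue as in Case~1.

Let $e=1+2\zeta$. If $b\notin\{1+\zb,2\zb\}$, then $C(y+1)$ meets $\{0,1,\zeta\}$, and $c=1$ gives the new digit $-2+\zeta$, $-2$ or $-1$. Otherwise $b+\zeta\in\A$, and $c=\zeta$, $d=0$ give the new digit $2-2\zeta$.

\smallskip
\emph{Case 5: $(t,u)=(2+\ii,-1)$.} We claim that
\begin{enumerate}
\item[(a)] $C_2$ and $C_{2+\ii}$ contain $1$;
\item[(b)] $C_{1+2\ii}$ meets $\{1,\ii,1+\ii\}$;
\item[(c)] $1\in C_{2+2\ii}$ or $1+\ii\in C_{1+2\ii}$.
\end{enumerate}
By induction, $C(y+1)$ contains some $d\in\{0,1,-\ii,1-\ii\}$. Both $-\ii-d$ and $-d$ lie in $\A$, which proves (a). Next, $e=1+2\ii$, $c=1+\ii$ and $d=1$ give the new digit $-1-\ii$. Therefore
\begin{equation}\label{eq:diag}
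1\in C(y+1+\ii)\quad\Longrightarrow\quad 1+\ii\in C_{1+2\ii}.
\end{equation}
If $b\in\{1,1-\ii\}$, then $b+1+\ii\in\{2+\ii,2\}$, and \eqref{eq:diag} proves (b) and (c).

For all other $b$ we can take $d\in\{0,1\}$. Then $\ii-d\in\A$, so $1\in C_{2+2\ii}$ and (c) holds. If $\Re b\le0$, then $c=1$, $d=0$ prove (b), with the new digit $-1+\ii$. It remains to prove (b) for $b=1+\ii$. By (c) for $\tilde y$, either $1\in C(y+1+\ii)$ or $1+\ii\in C(y+\ii)$. In the first case we use \eqref{eq:diag}. In the second, $c=\ii$ and $d=1+\ii$ give the new digit $1-\ii$.
\end{proof}

\section{Carries with real digits. Proof of Theorem~\ref{thm:ten}}\label{s:real}

Now let $w=2$, and let $\e$ be a root of $Y^4+c_3Y^3+c_2Y^2+c_1Y+1$. We describe carries by the usual automaton for a change of representation, see \cite{Fro}. The right carry may depend on digits that have not been read yet, so we follow several states at once.

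A \emph{state} is a word $pqrs$ of four integers, where we write $\n$ for $-1$. Its value is
\[
[pqrs]=-p-q(\e+c_3)-r(\e^2+c_3\e+c_2)-s(\e^3+c_3\e^2+c_2\e+c_1).
\]
Put $\sigma=\sigma(pqrs)=-p-c_3q-c_2r-c_1s$. The equation of $\e$ gives, for all $h\in\Z$,
\begin{gather}
a+\e y+[pqrs]=(a+\sigma-h)+\e\bigl(y+[qrsh]\bigr),\label{eq:step}\\
[\n0rs]=1+r\e^{-2}+(c_1r+s)\e^{-1}.\label{eq:start}
\end{gather}
For sets of states $Q$, $\tilde Q$ and a digit $a$, we write $Q\xrightarrow{a}\tilde Q$ if for every $qrsh\in\tilde Q$ there is $pqrs\in Q$ with
\begin{equation}\label{eq:arrow}
|a+\sigma(pqrs)-h|\le1.
\end{equation}
Changing all signs, we then also have $-Q\xrightarrow{-a}-\tilde Q$.

Table~\ref{t:states} lists sets of states for each of $f_1,\dots,f_4$. The entry $\tilde Q$ in row $Q$ and column $a$ satisfies $Q\xrightarrow{a}\tilde Q$, as one checks from \eqref{eq:arrow}. For example, take $f_1$, the set $Q_1$ and $a=1$. The values of $a+\sigma$ on $\n000$, $\n010$, $\n011$ are $2,-1,-1$. So $\n000$ leads to $0001$, the state $\n010$ leads to $010\n$ and $0100$, and $\n011$ leads to $0110$. These four states form $Q_2$.

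\begin{table}
\[
\begin{array}{clccc}\toprule
&\text{states}&a=-1&a=0&a=1\\\midrule
\multicolumn{5}{l}{f_1:\quad\sigma=q-p-3r}\\
Q_1&\n000,\ \n010,\ \n011&Z&Z&Q_2\\
Q_2&0001,\ 010\n,\ 0100,\ 0110&-Q_1&Q_3&Q_4\\
Q_3&10\n0,\ 1000,\ 110\n&-Q_5&Z&Z\\
Q_4&0010,\ 110\n,\ 1100&-Q_1&-Q_1&Q_6\\
Q_5&\n010,\ \n011,\ 010\n,\ 0100&-Q_1&Q_6&Q_7\\
Q_6&010\n,\ 10\n0,\ 1000&-Q_5&Z&Z\\
Q_7&010\n,\ 0100,\ 0110,\ 1001&-Q_1&Q_3&Q_4\\\midrule
\multicolumn{5}{l}{f_2:\quad\sigma=2q-p-2r}\\
Q_1&\n000,\ \n010,\ \n011,\ \n012&Z&Z&Q_2\\
Q_2&0100,\ 0110,\ 0111,\ 0121&Q_3&Q_4&Q_5\\
Q_3&1000,\ 110\n,\ 1100,\ 1110&-Q_6&Z&Z\\
Q_4&110\n,\ 1100,\ 1110,\ 1111&-Q_6&Q_3&Q_4\\
Q_5&1100,\ 1110,\ 1111,\ 1210&Q_7&Q_3&Q_4\\
Q_6&\n\n01,\ \n000,\ \n010,\ \n011&Z&Z&Q_8\\
Q_7&1000,\ 210\n,\ 2100&-Q_1&Z&Z\\
Q_8&\n011,\ 0100,\ 0110,\ 0111&Q_3&Q_4&Q_9\\
Q_9&0110,\ 0111,\ 1100,\ 1110,\ 1111&Q_3&Q_3&Q_4\\\midrule
\multicolumn{5}{l}{f_3:\quad\sigma=q-p-r-s}\\
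Q_1&\n000,\ \n001,\ \n010,\ \n011&Z&Z&Q_2\\
Q_2&0011,\ 0100,\ 0110,\ 0111&Q_3&Q_3&Q_4\\
Q_3&1000,\ 110\n,\ 1100&-Q_1&Z&Z\\
Q_4&0110,\ 1100,\ 1110&Q_3&Q_3&Q_3\\\midrule
\multicolumn{5}{l}{f_4:\quad\sigma=q-p-s}\\
Q_1&\n000,\ \n001,\ \n010,\ \n011&Z&Z&Q_2\\
Q_2&0010,\ 0101,\ 0110,\ 0111&Q_3&Q_4&Q_5\\
Q_3&1010,\ 1100,\ 1101,\ 1110&Q_6&Q_6&Q_7\\
Q_4&010\n,\ 0100,\ 0101,\ 1010&-Q_8&Q_7&Q_4\\
Q_5&0100,\ 0101,\ 1010,\ 1110&Q_6&Q_6&Q_4\\
Q_6&1000,\ 110\n,\ 1100&-Q_1&Z&Z\\
Q_7&010\n,\ 0100,\ 1000,\ 1010&-Q_8&Z&Z\\
Q_8&\n000,\ \n001,\ \n010,\ 0\n01&Z&Z&Q_9\\
Q_9&\n010,\ 0001,\ 0010,\ 0011,\ 0101&Q_4&Q_4&Q_2\\\bottomrule
\end{array}
\]
\caption{Sets of states and their transitions; $Z=\{0000\}$.}\label{t:states}
\end{table}

\begin{proposition}\label{p:real}
Condition \eqref{eq:carry} holds when $\e$ is a root of one of $f_1,\dots,f_4$. For $f_3$ and $f_4$ we have
\begin{equation}\label{eq:precise}
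X+1\subseteq\bigcup_{r,s\in\{0,1\}}\bigl(X-r\e^{-2}-(r+s)\e^{-1}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Say that $Q$ \emph{accepts} $x\in X$ if $x+[v]\in X$ for some $v\in Q$. The set $Z$ accepts every $x$. By \eqref{eq:step}, if $Q\xrightarrow{a}\tilde Q$ and $\tilde Q$ accepts $y$, then $Q$ accepts $a+\e y$.

Given $x\in X$, start at $Q_1$ and follow the table along the digits of $x$, beginning with the least significant one and continuing with zeros. From any set $\pm Q_j$, at most three zeros lead to $Z$. So we reach $Z$, and going backwards we see that $Q_1$ accepts $x$. All states of $Q_1$ have the form $\n0rs$, and \eqref{eq:start} gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
\emph{Items (ii) and (iii).} For the six pairs of Proposition~\ref{p:complex}, the discriminant $t^2-4u$ equals
\[
8,\quad 13,\quad 5+12\zeta,\quad 1+16\zeta,\quad 8+11\zeta,\quad 7+4\ii.
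\]
Thus the pairs define the required fields. The last five numbers are squarefree in $\Lambda$, so $\OK=\Lambda[\e]$. The same holds in the first case, because $\Q(\zeta)$ and $\Q(\sqrt2)$ have coprime discriminants. In all six cases $|\e|>2$, hence $\rho<M$. It follows that $F\subseteq\A\e^{-1}$, and Theorem~\ref{thm:cnp} applies.

\smallskip
\emph{Item (i).} The discriminants of $f_1,\dots,f_4$ are $697=17\cdot41$, $592=2^4\cdot37$, $605=5\cdot11^2$ and $392=2^3\cdot7^2$. The polynomial $f_2(Y+1)$ is Eisenstein at $2$. The discriminant of $K$ exceeds $43$ by Minkowski's bound, and it differs from $98$ by Stickelberger's congruence. Hence $\OK=\Z[\e]$ in all four cases. Let $\delta$ be given by Theorem~\ref{thm:cnp}.

We identify $m\e^{-2}+k\e^{-1}\in N$ with the pair $(m,k)$. It belongs to $F$ if and only if $|m\gamma+k|\le\rho$, where $\gamma=1/\e'$. Up to complex conjugation, we have
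\[
\begin{array}{ccc}\toprule
&\gamma&\rho\\\midrule
f_1&-0.204+1.664\ii&1.479\\
f_2&-0.475+1.509\ii&1.717\\
f_3&-0.933+1.132\ii&2.139\\
f_4&-1.066+0.864\ii&2.686\\\bottomrule
\end{array}
\]
Call a pair \emph{small} if $|m|,|k|\le1$. For $f_1$ and $f_2$ all pairs in $F$ are small, and we are done. For $f_3$ and $f_4$, every pair in $F$ that is not small occurs, up to sign, in the ordered list
\begin{equation}\label{eq:list}
(2,4),\ (3,3),\ (1,3),\ (2,3),\ (2,2),\ (2,1),\ (0,2),\ (1,2).
\end{equation}

Let $z\in\Sigma(\delta)$ lie in $X+m\e^{-2}+k\e^{-1}$, with $(m,k)$ in this list. Since $\e X+1\subseteq X$, we have $\e z\in X+(k-1)+m\e^{-1}$. Applying \eqref{eq:precise} $k-1$ times, we obtain
\[
-\e z\in X+R\e^{-2}+(R+S-m)\e^{-1}\quad\text{with }0\le R,S\le k-1.
\]
As $-\e z\in\Sigma(\delta)$, the new pair $(R,R+S-m)$ lies in $F$. If it is not small, then up to sign it comes later in \eqref{eq:list} than $(m,k)$. Indeed, $(2,4)$ cannot lead to itself, and the remaining possibilities are
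\begin{gather*}
(3,3)\to(2,1),(0,2);\qquad (1,3)\to(2,3),(2,2),(2,1),(1,2);\\
(2,3)\to(2,2),(2,1),(0,2);\qquad (2,2),(2,1)\to(0,2);\qquad (0,2)\to(1,2).
\end{gather*}
After at most eight steps we reach a small pair. Therefore $\e^{10}\Sigma(\delta)\subseteq X$, and $K$ is DUG.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{s:all}

The listed fields are DUG by Theorem~\ref{thm:ten} and \cite[Theorem~1]{DMZ}. Conversely, let $K$ be a totally complex quartic DUG field. If $K$ has more than six roots of unity, it appears in item (i). Otherwise, let $\mu$ be the group of all its roots of unity, let $\e$ be a fundamental unit with $|\e|>1$, and put $\beta=|\e|^2$. By Proposition~\ref{p:nec}, $\OK=\Lambda[\e]$ and $\beta\le\#\A$.

\subsection{Fields with four or six roots of unity}
The minimal polynomial of $\e$ over $\Q(\mu)$ is $Y^2-tY+u$ with $u\in\mu$ and $0\neq t\in\Lambda$. Thus $K=\Q(\mu,\sqrt D)$ with $D=t^2-4u$. The parallelogram law gives
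\begin{equation}\label{eq:par}
|t|^2+|D|=2(\beta+\beta^{-1})\le
\begin{cases}164/9&\text{if }w=4,\\ 724/19&\text{if }w=6.\end{cases}
\end{equation}
Since $|D|\ge|t|^2-4$, we get $|t|^2\le11$ and $|t|^2\le21$, respectively. Multiplying $\e$ by a root of unity and applying complex conjugation, we may assume that $t=a+b\ii$ or $t=a+b\zeta$ with $a\ge b\ge0$.

Table~\ref{t:D} lists all such pairs $(t,u)$. It gives $D$ up to complex conjugation and multiplication by squares, which do not change the isomorphism class of $K$. In reducing $D$, we use that $-1$ and $2\ii$ are squares in $\Q(\ii)$, and that $-3$ and $-\zeta$ are squares in $\Q(\zeta)$.

The entries marked ``hole'' are the pairs of Lemma~\ref{l:hole1} and the complex conjugate of $(4,-\zeta)$. They are excluded by Proposition~\ref{p:nec}. Every other admissible entry gives a field in item (i), (iii) or (iv).

\begin{table}
\[
\begin{array}{ccccc}\toprule
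t&u=1&\ii&-1&-\ii\\\midrule
1&\text{cyc}&1+4\ii&5&1+4\ii\\
1+\ii&1+2\ii&\text{sq}&1+2\ii&\text{cyc}\\
2&\text{sq}&1+\ii&\text{cyc}&1+\ii\\
2+\ii&1+4\ii&\text{cyc}&7+4\ii&\text{hole}\\
2+2\ii&1+2\ii&\text{cyc}&1+2\ii&-\\
3&5&-&-&-\\
3+\ii&\text{hole}&-&-&-\\\bottomrule
\end{array}
\]
\[
\begin{array}{ccccccc}\toprule
t&u=1&\zeta&\zeta^2&-1&-\zeta&\zb\\\midrule
1&\text{sq}&(3,1)&(1,4)&5&(1,4)&(3,1)\\
1+\zeta&(3,1)&\text{sq}&(3,1)&(4,3)&21&(4,3)\\
2&\text{sq}&\text{cyc}&(1,1)&2&(1,1)&\text{cyc}\\
2+\zeta&(1,4)&(3,1)&(7,1)&(7,5)&(3,1)&(1,8)\\
3&5&(5,4)&(9,4)&13&(9,4)&(5,4)\\
2+2\zeta&(1,2)&6&(1,2)&(1,3)&\text{cyc}&(1,3)\\
3+\zeta&(4,7)&(8,3)&(1,4)&\text{hole}&(8,11)&(4,11)\\
4&\text{cyc}&(3,1)&\text{hole}&5&\text{hole}&(3,1)\\
3+2\zeta&(1,16)&(5,12)&(4,3)&-&-&-\\
4+\zeta&-&-&-&-&-&-\\\bottomrule
\end{array}
\]
\caption{The class of $D=t^2-4u$ for $w=4$ and $w=6$. A pair $(a,b)$ stands for $a+b\zeta$. The entry ``sq'' means that $D$ is a square, ``cyc'' that the field is cyclotomic, and a dash that \eqref{eq:par} fails.}\label{t:D}
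\end{table}

\subsection{Fields with two roots of unity}
Now $\e$ has a minimal polynomial $f=Y^4+aY^3+bY^2+cY+1$ without real roots. We denote $f$ by $(a,b,c)$. Replacing $\e$ by $\pm\e^{\pm1}$ and changing the embedding if necessary, we may assume that $a\ge|c|$. The resolvent cubic of $f$ is
\[
(Y-b)(Y^2-4)+acY-a^2-c^2.
\]
One of its roots is $\beta+\beta^{-1}\le10/3$, and the other two lie in $[-2,2]$. So it is non-negative at $10/3$. We also have $f(-1)\ge1$ and $a\le2(\sqrt3+1/\sqrt3)$. Hence
\[
a\le4,\qquad a+c-1\le b\le\frac{640+90ac-27a^2-27c^2}{192}.
\]

If $c=a$, then $\e+\e^{-1}$ is a non-real root of $Y^2+aY+b-2$. This leaves $(0,3,0)$, $(1,3,1)$, $(2,4,2)$ and $(3,5,3)$. In each case the quadratic has discriminant $-3$ or $-4$, contrary to $w=2$.

If $c=-a\ne0$, then $\e-\e^{-1}$ is a root of $Y^2+aY+b+2$, and there are six triples. The polynomial $(2,-1,-2)$ is reducible. For $(1,-1,-1)$ and $(2,0,-2)$ the quadratic has discriminant $-3$ and $-4$. The polynomial $(1,2,-1)$ has the root $\zeta^2(1+\sqrt5)/2$, so its field contains $\zeta$. The remaining triples $(1,1,-1)$ and $(1,0,-1)$ are $f_3(-Y)$ and $f_4(-Y)$.

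If $|c|<a$, there are thirteen triples.
\begin{itemize}
\item The triples $(1,3,0)$ and $(2,2,0)$ are $f_1(-Y)$ and $f_2(-Y)$.
\item For $(1,0,0)$ and $(1,1,0)$, the number $-1/\e$ is a root of $Y^4-Y+1$ and of $Y^4+Y^2-Y+1$, respectively.
\item If $\theta$ is a root of $(1,0,0)$, then $-\theta^2$ and $-\theta-1$ are roots of $(1,2,0)$ and $(3,3,1)$. If $\theta$ is a root of $(1,1,0)$, then $\theta^{-2}$ is a root of $(2,3,1)$. These three triples give no new fields.
\item For $(2,0,-1)$, $(2,1,0)$ and $(2,2,1)$, the number $\e^2+\e$ is a root of $Y^2+cY+1$. For $(3,4,2)$, the number $-\e-1$ is a primitive fifth root of unity. For $(3,2,0)$, it is a root of $(1,-1,-1)$. These five cases contradict $w=2$.
\item For $(2,1,-1)$, the fundamental unit $1/\e$ is a root of $Y^4-Y^3+Y^2+2Y+1$. After a change of embedding, Lemma~\ref{l:hole2} contradicts Proposition~\ref{p:nec}.
\end{itemize}
Thus $K$ appears in item (ii). \qed

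\begin{remark}
The $36$ fields are pairwise non-isomorphic. Within (iii), and within (iv), the values of $D$ are distinct up to squares and conjugation, and none gives a cyclotomic field. The fields in (ii) have discriminants $229$, $257$, $697$, $592$, $605$ and $392$. None of these is divisible by $9$ or $125$. Only $592$ is divisible by $16$, and that field has no quadratic subfield, because the resolvent cubic of $f_2$ is irreducible.
\end{remark}

\section{Comments and open problems}\label{s:end}

\begin{enumerate}
\item For the ten fields of Theorem~\ref{thm:ten}, we have shown that
\[
\Sigma(r)\subseteq X\subseteq\Sigma(|\e|\rho)\quad\text{for some }r>0.
\]
The spectrum therefore lies between two cut-and-project sets. In the cubic setting of \cite{HP}, it equals one whose window is an interval.

\item The five bases in Lemmas~\ref{l:hole1} and~\ref{l:hole2} satisfy $|\e|^2<\#\A$. So the counting condition of Proposition~\ref{p:nec} does not imply $X+\T=\C$. No other threshold for $|\e|$ can replace it: for $w=2$, the base of Lemma~\ref{l:hole2} has $|\e|^2\approx2.69$, while the root of $f_1$ has $|\e|^2\approx2.81$.
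\end{enumerate}

We end with two questions.
\begin{enumerate}
\item[(A)] For the ten bases above, let $\Omega$ be the closure of $\{x':x\in X\}$. Does $X$ contain every $z\in\OK$ such that $z'$ is an interior point of $\Omega$?
\item[(B)] Let $K$ be a totally complex quartic field that is not DUG, but whose integers are sums of units. What is the least $h$ such that every integer of $K$ is a sum of units, each used at most $h$ times?
\end{enumerate}

\end{document}
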